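\documentclass[aps,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathsf P}
\newcommand{\En}{\mathcal E}
\newcommand{\Cp}{\mathrm{Cap}}

\begin{document}
\title{LARGE CONDUCTANCE FLUCTUATIONS IN PLANAR PERCOLATION NETWORKS.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The site-diluted triangular resistor network is studied at its percolation
threshold, without any renormalization group approximation. For a large sample
of arbitrary Lipschitz shape, the probability that the conductance exceeds $y$
times its typical scale is proved to be
$\exp[-(A+o(1))\,\Cp^{1-2/a}\,y^{2/a}]$ at large $y$. Here $a$ is the
resistance exponent, $A$ is a positive constant common to all shapes, and $\Cp$
is the nonlinear $p$-capacity of the sample with $p=4/(2-a)$. The law is
established in a form which holds in the whole range between the typical
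conductance and that of a single bond. The asymptotics of the high moments
follows.
\end{abstract}
\maketitle

The conductance of a random network at the percolation threshold is not
self-averaging, and has to be described by its distribution function (DF). Such
DFs have been studied by field-theoretic methods \cite{hma90,js09} and on
hierarchical lattices \cite{spj97,ne26}. Samukhin, Prigodin and Jastrab\'{\i}k
\cite{source} calculated the DF for a $d$-dimensional cube, using the
Migdal--Kadanoff scheme and a saddle point approximation. For a large scaled
conductivity $y$ they found the decay $\exp[-(y/y_2)^{d/a}]$, where $a=t/\nu$ is
the ratio of the conductivity and correlation length exponents. These
approximations are uncontrolled. In two dimensions they give $a=0.818$, while
simulations give $a\approx0.98$ \cite{gr99}.

Rigorous results for an actual planar lattice are recent. Miller and Yuan
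\cite{my25} constructed the resistance metric of the continuum clusters.
\DJ ankovi\'c, Markering, Miller and Yuan \cite{dmmy26} proved convergence to it
on the triangular lattice, together with the existence of $a$ and
superpolynomial tail estimates. Starting from their theorems, we find here the
exact leading term of the logarithm of the large-conductance tail. This proves
the exponential law of \cite{source} in $d=2$, with the true value of $a$, and
determines how $y_2$ depends on the shape of the sample.

The model is as follows. Each site of the triangular lattice $\mathbb T$ is open
with probability $1/2$, independently of the others. A bond joining two open
sites is open and has unit conductance. Let $\Omega$ be a bounded connected
Lipschitz domain. The electrodes $V_0,V_1$ are nonempty open subsets of $\Omega$
with disjoint closures. We denote by $\Sigma_L$ the conductance between $LV_0$
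and $LV_1$ through the open bonds with both ends in $L\Omega$, and by
$q_n=n^{a+o(1)}$ the resistance scale at length $n$, specified below. Put
\begin{equation}
\gamma=\frac2a,\quad p=\frac4{2-a},\quad p'=\frac4{2+a},\qquad
\Cp=\min\Big\{\int_\Omega|\nabla f|^p:\ f|_{V_0}=0,\ f|_{V_1}=1\Big\}.
\label{defs}
\end{equation}
We shall prove that \emph{there is a constant $0<A<\infty$, independent of
$\Omega,V_0,V_1$, such that}
\begin{equation}
\Big(\frac nL\Big)^2\ln\PP\Big(\Sigma_L>\frac1{q_n}\Big)\longrightarrow
-A\,\Cp^{1-\gamma}\qquad\text{as } n\to\infty,\ \ \frac Ln\to\infty .
\label{main}
\end{equation}
No relation between the rates of the two limits is required.

The meaning of Eq.~(\ref{main}) is that a local conductivity $\sigma$ costs
$A\sigma^\gamma$ per unit area, and the sample distributes $\sigma$ in the
cheapest way. To prove it we first find the generating function of a relaxed
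dissipated power, which gives the upper bound. We then extract from it small
samples carrying a nearly uniform current, and join them at a negligible cost.
Subadditivity with cut-off functions is borrowed from variational homogenization
\cite{dm86}, and the tilting argument from the G\"artner--Ellis theorem
\cite{dz98}. Related ideas occur in first-passage percolation, where large
atypical configurations were built from smaller ones in \cite{bgs21}, and a
discrete $p$-capacity appears in the rate found in \cite{cn23}.

We use coordinates along two lattice axes, so that $\Lambda=[0,1)^2$ is a
rhombus, and write $\|x\|=\max(|x_1|,|x_2|)$. Lengths $|x|$, areas $|U|$ and
gradients are Euclidean. Besides elementary network theory \cite{lp16} and
Sobolev space theory, the following known facts are needed.

i) (\cite{dmmy26}, Theorem 1.1 and Corollary 1.2.) Order the open and closed
clusters of $\mathbb T/n$ in $\Lambda$ by decreasing diameter. There are numbers
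$q_n=n^{a+o(1)}$ such that the cluster of any given rank, with its effective
resistance metric divided by $q_n$, converges in law to a compact metric space
continuously mapped into the plane. The limit is a gasket of the loop ensemble
CLE$_6$ with its resistance metric. Convergence means that, in a suitable
coupling, the two spaces can be put into correspondence with uniformly small
errors in both distances and positions.

ii) (\cite{my25}, Theorems 1.2, 1.6 and 1.7.) Up to a constant factor, the
limiting resistance form is the only one satisfying the axioms of locality,
translation invariance and scale covariance stated there. A dilation by $s$
multiplies resistances by $s^a$, and $3/4\le a\le4/3$. The rotated form obeys
the same axioms, so it is a multiple of the original one, and for a rotation of
finite order the factor must be $1$. Since CLE$_6$ is local and conformally
invariant \cite{sm01,cn06}, the law of the limiting clusters lying in a region
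strictly inside $\Lambda$ is covariant under translations, dilations and
rotations of finite order.

iii) (See \cite{br06}.) Increasing events are positively correlated (FKG). Open
or closed crossings and circuits of a fixed shape have probabilities bounded
below at all large scales (RSW). By the BK inequality, the number of clusters in
a box with diameters exceeding a fixed fraction of its side has all moments
bounded.

It follows that
\begin{equation}
q_{n'}/q_n\to s^a\qquad\text{whenever } n\to\infty,\ n'/n\to s>0 .
\label{rv}
\end{equation}
Indeed, let $s\le1$ and take a disc $D$ strictly inside $\Lambda$. The clusters
of $\mathbb T/n'$ in $D$ are dilated copies of those of $\mathbb T/n$ in
$(n'/n)D$. Weight each cluster by a continuous function of the set it occupies,
vanishing for small clusters and for those reaching $\partial D$. Consider the
mean weighted counting measure of their resistance diameters. In units of
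$q_{n'}$ it converges, by i) and iii), to a finite nonzero measure on
$(0,\infty)$. In units of $q_n$ it converges, by ii), to the same measure
dilated by $s^a$. This forces (\ref{rv}). In turn, (\ref{rv}) extends i) and ii)
to the clusters in any fixed bounded region.

From now on the lattice is $\mathbb T/n$ and an open bond has conductance $q_n$.
Thus the sample is $k\Omega$, $k=L/n$, and its conductance is
$\Sigma=q_n\Sigma_L$. We put $q_n=q_{\lfloor n\rfloor}$ for noninteger $n$, and
round the sides of boxes to multiples of $1/n$, which by (\ref{rv}) does not
affect the limits below. Positive constants $c,C$ may change from line to line.

For a potential $u$ on the open sites let
$\En_U(u)=q_n\sum[u(x)-u(x')]^2$, the sum being over the open bonds in $U$. Our
basic variable is the least power dissipated by a potential which follows a given
function $f$ with tolerance $\eta$:
\begin{equation}
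W(U,f,\eta)=\min\{\En_U(u):\ |u-f|\le\eta\},\qquad
Z_n(U,f,\eta)=\ln\big\langle e^{W(U,f,\eta)}\big\rangle .
\label{W}
\end{equation}
It increases when sites are opened and decreases with $\eta$. It is additive over
clusters, superadditive over disjoint regions, and convex and quadratically
homogeneous in $(f,\eta)$. With $f_s(x)=sf(x/s)$ we have, indicating the lattice
by a subscript,
\begin{equation}
W_n(sU,f_s,s\eta)=s^2\,(q_n/q_{sn})\,W_{sn}(U,f,\eta).
\label{scal}
\end{equation}

For a flow $\theta$ on the open bonds of $U$ let $I(\theta)=q_n^{-1}\sum\theta^2$,
let $\mu(x)$ be the net inflow at $x$, and let $\|\mu\|_1=\sum|\mu(x)|$. Then
\begin{equation}
\int f\,d\mu-\eta\|\mu\|_1\le[I(\theta)\,W(U,f,\eta)]^{1/2},
\label{dual}
\end{equation}
by summation by parts and the Cauchy--Schwarz inequality. Equality holds for the
gradient flow of the minimizer $u$, since for this flow $u=f-\eta$ where $\mu>0$
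and $u=f+\eta$ where $\mu<0$. On a single cluster with resistance metric $R$, the
least $I(\theta)$ at a given $\mu$ is $-\frac12\iint R\,d\mu\,d\mu$. Hence $W$ of
a cluster is determined by its metric and its position.

Let us see how potentials are glued together. For each node
$z\in\beta\mathbb Z^2$ let $w_z$ be a potential of least energy, with values in
$[0,1]$, equal to $1$ at $\|x-z\|\le\beta$ and to $0$ at $\|x-z\|\ge2\beta$. Its
energy $X_z$ is the conductance of the annulus. The functions
$\chi_z=w_z/\sum_{z'}w_{z'}$ form a partition of unity. Since $\sum w_z\ge1$,
their increments along an open bond satisfy
$\sum_z|\Delta\chi_z|\le2\sum_z|\Delta w_z|$.

Take a Lipschitz $f$ and any family, possibly empty, of disjoint rhombic tiles
$T$, and let $u_T$ realize $W(T,f,\beta)$. Set $u_z=u_T$ if the box
$\|x-z\|\le3\beta$ lies in $T$, and $u_z\equiv f(z)$ if it lies in no tile. The
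potential $u=\sum\chi_zu_z$ obeys $|u-f|\le C\beta$, and along a bond $xx'$
\[
\Delta u=\sum_z\chi_z(x)\,\Delta u_z+\sum_z[u_z(x')-f(x')]\,\Delta\chi_z .
\]
The first sum is at most $|\Delta u_T|$ in modulus for a bond in $T$, and
vanishes for other bonds. The second is at most $C\beta\sum|\Delta w_z|$, with a
bounded number of nonzero terms, and vanishes deeper than $6\beta$ inside a tile.
Therefore
\begin{equation}
W(U,f,C\beta)^{1/2}\le\Big[\sum_TW(T,f,\beta)\Big]^{1/2}
+\Big[C\beta^2{\sum_z}'X_z\Big]^{1/2}.
\label{glue}
\end{equation}
The primed sum runs over the nodes within $3\beta$ of $U$ which are not deeper
than $9\beta$ inside a tile, and $C$ depends only on the Lipschitz constant
of $f$.

To use (\ref{glue}) we need exponential moments of $X_z$. Denote by $Y_n$ its
value at $\beta=1$, $z=0$. We first show that the family $Y_n$ is tight. With
probability at least $c$, independently of $Y_n$, there is a closed circuit in
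$3\le\|x\|\le4$, and then i) applies to all the clusters crossing the annulus.
Their number is tight. By compactness, outside an event of small probability
there are fixed $\rho>0$ and $N$ with the following property: in each such
cluster the parts $\|x\|\le1$ and $\|x\|\ge2$ are at resistance distance at least
$\rho$, and each part is covered by $N$ resistance balls of radius $\rho/16$
centered in it.

We now apply a standard covering argument (cf.\ \cite{ki12}). Let $u_{ij}$ be the
equilibrium potential equal to $1$ at the $i$-th inner center and to $0$ at the
$j$-th outer one. Its energy is at most $1/\rho$. Since
$|u(x)-u(x')|^2\le R(x,x')\En(u)$, the potential $\max_i\min_ju_{ij}$ is at least
$3/4$ on the inner part and at most $1/4$ on the outer part. So the cluster
contributes at most $4N^2/\rho$ to $Y_n$, and tightness follows.

Next apply (\ref{glue}) without tiles, with small $\beta$, to a function equal to
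$2$ at $\|x\|\le1$ and to $-1$ at $\|x\|\ge2$. This gives
$Y_n\le C\beta^2\sum X_z$, with at most $C\beta^{-2}$ terms. Each $X_z$ is
distributed as $(q_n/q_{\beta n})Y_{\beta n}$, and the nodes split into $49$
classes within which the $X_z$ are independent. H\"older's inequality and
(\ref{rv}) yield, for $n\ge n_0(\beta)$,
\begin{equation}
\big\langle e^{\lambda Y_n}\big\rangle\le
\big\langle\exp(C\beta^{2-a}\lambda Y_{\beta n})\big\rangle^{C\beta^{-2}} .
\label{rec}
\end{equation}
Fix $\beta$ with $C\beta^{2-a}\le1/2$. If
$\langle e^{\lambda_0Y_{\beta n}}\rangle\le2$, then at $\lambda=\lambda_0$ the
average on the right is at most
$e^{\lambda_0y/2}+[2\PP(Y_{\beta n}>y)]^{1/2}$ for any $y$. Choosing $y$ large
and then $\lambda_0$ small, we make the right side of (\ref{rec}) at most $2$.
The variables with $n\le n_0$ are bounded, so induction gives
$\langle e^{\lambda_0Y_n}\rangle\le2$ for all $n$, with some $\lambda_0>0$. For
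large $\lambda$ we use (\ref{rec}) again, with
$C\beta^{2-a}\lambda=\lambda_0$, and get
$\ln\langle e^{\lambda Y_n}\rangle\le C(1+\lambda^{p/2})$ at large $n$. After
rescaling,
\begin{equation}
\limsup_n\,\ln\big\langle e^{\lambda\beta^2X_z}\big\rangle\le
C(1+\lambda^{p/2}\beta^2)\qquad\text{for all }\lambda,\beta>0 .
\label{apriori}
\end{equation}
Now square (\ref{glue}), using
$(x+y)^2\le(1+\epsilon)x^2+(1+1/\epsilon)y^2$, and apply H\"older's inequality
with exponents $1+\epsilon$ and $1+1/\epsilon$. The tiles are independent, so
\begin{equation}
Z_n(U,f,C\beta)\le\sum_TZ_n\big(T,(1+\epsilon)f,(1+\epsilon)\beta\big)
+C_\epsilon(1+\beta^2)\,\mathcal N ,
\label{sub}
\end{equation}
where $\mathcal N$ is the number of terms in the primed sum. This holds for $n$
above a threshold which does not depend on $U$ or on the tiles.

We also need a crude way of creating a high conductance. Let
$\mathcal M_z(\sigma)$ be the following increasing event: for every potential
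$v$, the annulus $3b/2\le\|x-z\|\le2b$ contains an open circuit $\Gamma_z$ around
$z$ such that
\begin{equation}
o_z\equiv\sum_{\Gamma_z}|\Delta v|\le[\En_z(v)/\sigma]^{1/2},
\label{mesh}
\end{equation}
$\En_z$ being the energy in the annulus. Then
\begin{equation}
\PP(\mathcal M_z(\sigma))\ge\exp(-Cb^2\sigma^\gamma)\qquad
\text{if } b^2\sigma^\gamma\ge1,
\label{meshp}
\end{equation}
for large $n$, uniformly over bounded $\sigma$.

To prove this, note that with probability at least $c$ the strip
$[0,3]\times[\frac13,\frac23]$ has a long open crossing and is surrounded by a
closed circuit in $[-1,4]\times[0,1]$. The resistance diameter of the crossing
cluster is tight by i). Hence a $3s\times s$ brick has lengthwise resistance at
most $Cs^a$ with probability at least $c/2$. On this increasing event, decomposing
the unit current into paths, we find for every $v$ a crossing with
$\sum|\Delta v|\le[Cs^a\En_{\rm brick}(v)]^{1/2}$. Place in the annulus at least
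$cb/s$ disjoint concentric rings. Each is made of at most $Cb/s$ bricks, with
bounded overlap, arranged so that their crossings always contain a circuit. If
all the bricks are good, each ring has a circuit with
$(\sum|\Delta v|)^2\le C(b/s)s^a\En_{\rm ring}(v)$. For the ring of least energy
this is at most $Cs^a\En_z(v)$. Taking $s=c\sigma^{-1/a}$ and applying FKG to the
$C(b/s)^2$ bricks, we get (\ref{meshp}).

We can now find the generating function. Write $\Lambda_M=M\Lambda$, let a vector
$\xi$ also stand for the function $\xi\cdot x$, and define
\begin{equation}
\psi(\xi)=\sup_{\eta>0}\ \liminf_{M\to\infty}\ \liminf_{n\to\infty}\
\frac{Z_n(\Lambda_M,\xi,\eta M)}{|\Lambda_M|}.
\label{psi}
\end{equation}
It is finite, by (\ref{sub}) without tiles. The event (\ref{mesh}) with
$\sigma=1$, $b=M/5$, centered in $\Lambda_M$, forces
$W^{1/2}\ge(c|\xi|-2\eta)M$. Hence $\psi(\xi)\ge c|\xi|^2-C$. By (\ref{scal}) and
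(\ref{rv}), multiplying $\xi$ and $\eta$ by $r$ in (\ref{psi}) has at least the
effect of multiplying $M$ by $r_1^{p/2}$, for any $r_1<r$. So
$\psi(r\xi)\ge r^p\psi(\xi)$, and the same inequality for $1/r$ gives
$\psi(r\xi)=r^p\psi(\xi)$.

Convergence and rotational invariance enter through the following comparison.
Let $V$ be an open rhombus concentric with $\Lambda$ and larger than it, and let
$\mathcal R$ be a rotation of finite order. Then
\begin{equation}
\limsup_nZ_n(\Lambda_M,\xi,\eta M)\le
\liminf_nZ_n(M\mathcal RV,\mathcal R\xi,\eta M/2)+C,
\label{comp}
\end{equation}
with $C$ independent of $M$. For the proof put
\[
F_n(V,\xi,\eta)=\Big\langle\sum_{K\subset MV}
\big(e^{W(K,\xi,\eta M)}-1\big)\Big\rangle ,
\]
where $K$ runs over the open and closed clusters of the plane, each regarded as a
conductor. By the symmetry between open and closed sites, and the inequality
$\sum(e^{x_i}-1)\le e^{\sum x_i}$ for $x_i\ge0$, we have
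$F_n\le2\langle e^{W(MV,\xi,\eta M)}\rangle$.

For the opposite bound take a rhombus $V'$ strictly between $\Lambda$ and $V$.
Clusters of diameter below $\eta M/|\xi|$ have $W=0$. Require a connected grid of
open crossings which meets every path in $\Lambda_M$ of at least this diameter.
Require also, on other sites, a closed circuit in $MV'$ surrounding the grid and
$\Lambda_M$. Then a single cluster $K\subset MV'$ has $W(K)\ge W(\Lambda_M)$. By
RSW, FKG and independence,
$F_n(V',\xi,\eta)\ge c\,(\langle e^{W(\Lambda_M,\xi,\eta M)}\rangle-1)$, with $c$
independent of $M$.

It remains to pass to the limit in $F_n$. For a limiting cluster define $W$ as
the least number for which (\ref{dual}) holds with
$I=-\frac12\iint R\,d\mu\,d\mu$, for all finitely supported $\mu$ of zero total
mass. Let $K_n\to K$ as in i). Transporting a measure with $\|\mu\|_1=1$ along the
correspondence, in either direction, changes $\int\xi\,d\mu$ and $I$ by $o(1)$ and
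does not increase $\|\mu\|_1$. Consequently, for any tolerance $\zeta>0$,
\[
W(K,\xi,\zeta)\le\liminf_n W(K_n,\xi,\zeta),\qquad
\limsup_n W(K_n,\xi,\zeta)\le W(K,\xi,\zeta/2).
\]
The terms of $F_n$ are uniformly integrable, and those of high rank have a
uniformly small sum, by iii) and by (\ref{sub}) without tiles. The limiting sum is
invariant under $\mathcal R$ by ii). Thus
$\limsup F_n(V',\xi,\eta)\le\liminf F_n(\mathcal RV,\mathcal R\xi,\eta/2)$, which
proves (\ref{comp}).

Taking for $\mathcal R$ the identity and shrinking $V$ to $\Lambda$, we see that
$\liminf_n$ in (\ref{psi}) may be replaced by $\limsup_n$. We claim further that
for any bounded Lipschitz domain $U$, piecewise affine $f$ and $\eta>0$,
\begin{equation}
\limsup_{k,n\to\infty}k^{-2}Z_n(kU,f_k,\eta k)\le\int_U\psi(\nabla f).
\label{up}
\end{equation}
Let $f$ have gradient $\xi_i$ on the piece $U_i$. Use (\ref{sub}) with
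$\beta=\eta_1M\ge1$, taking those tiles of the grid of side $M$ which lie in a
single $kU_i$. As $k\to\infty$ we have $C\beta\le\eta k$ and
$(1+\beta^2)\mathcal N\le[C\eta_1+o(1)]k^2$. The left side of (\ref{up}) is
therefore at most
\[
\sum_i\frac{|U_i|}{|\Lambda_M|}\limsup_n
Z_n\big(\Lambda_M,(1+\epsilon)\xi_i,(1+\epsilon)\eta_1M\big)+C_\epsilon\eta_1 .
\]
If there is only one piece, let $M\to\infty$ along a sequence realizing the lower
limit, then $\eta_1\to0$, and then $\epsilon\to0$. This proves (\ref{up}) for
affine $f$. The case $U=\Lambda$ shows that both lower limits in (\ref{psi}) may
be replaced by upper ones. All large $M$ can then be used for all the pieces at
once, and (\ref{up}) follows in general.

Written with upper limits, $\psi$ is convex, and hence continuous. From
(\ref{comp}) and (\ref{up}) we get
$|\Lambda|\psi(\xi)\le|V|\psi(\mathcal R\xi)$, so $\psi$ is invariant under a
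dense set of rotations. We conclude that
\begin{equation}
\psi(\xi)=\kappa|\xi|^p,\qquad0<\kappa<\infty .
\label{kappa}
\end{equation}

Since $p>2$, a function with $\nabla f\in L^p(U)$ can be approximated by piecewise
affine ones both uniformly and in the $L^p$ norm of the gradient. The uniform
error is absorbed by the tolerance, so (\ref{up}) holds for all such $f$. Applying
it to $\sqrt\lambda f$ and optimizing Chebyshev's inequality over $\lambda$, we
obtain
\begin{equation}
\limsup_{k,n\to\infty}k^{-2}\ln\PP\big(W(kU,f_k,\eta k)>yk^2\big)\le
-Ay^\gamma\Big(\int_U|\nabla f|^p\Big)^{1-\gamma},\qquad
A=\frac1\gamma\Big(\frac{\kappa p}2\Big)^{1-\gamma}.
\label{cheb}
\end{equation}
Let $f$ be the minimizer in (\ref{defs}). If $|u-f_k|\le\eta k$, the function
$(u/k-\eta)/(1-2\eta)$, truncated to $[0,1]$, takes the values $0$ and $1$ on the
electrodes. Hence $W(k\Omega,f_k,\eta k)\ge(1-2\eta)^2k^2\Sigma$, and
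(\ref{cheb}) with $\eta\to0$ gives the upper bound in (\ref{main}).

We turn to the lower bound, beginning with one tile $T=\Lambda_M$. Given a unit
vector $\xi$, $\sigma>0$ and $0<\epsilon<1$, there is $\eta>0$ such that, for
large $M$ and then large $n$,
\begin{equation}
\PP\big(W(T,\xi,\eta M)>\sigma|T|\big)\ge\exp[-(1+\epsilon)A\sigma^\gamma|T|].
\label{low}
\end{equation}
Indeed, take $\sigma<\sigma_1<\sigma_2$ and choose $\lambda$ at which the
derivative of $\kappa\lambda^{p/2}$ equals $\sigma_1$. The events
$W\le\sigma|T|$ and $W\ge\sigma_2|T|$ contribute to $\langle e^{\lambda W}\rangle$
at most $e^{r\sigma|T|}\langle e^{(\lambda-r)W}\rangle$ and
$e^{-r\sigma_2|T|}\langle e^{(\lambda+r)W}\rangle$ respectively. For a small $r>0$
both are below $\exp[(\kappa\lambda^{p/2}-c)|T|]$ by (\ref{up}), with $c$
independent of $\eta$. By (\ref{psi}) the whole average exceeds
$\exp[(\kappa\lambda^{p/2}-c')|T|]$, where $c'\to0$ with $\eta$. Thus the
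probability in (\ref{low}) is at least
$\frac12\exp[(\kappa\lambda^{p/2}-c'-\lambda\sigma_2)|T|]$. As
$\lambda\sigma_1-\kappa\lambda^{p/2}=A\sigma_1^\gamma$, it suffices to take
$\sigma_2$ close to $\sigma$ and $\eta$ small.

The main step is to show that a tile with such a $W$ carries a nearly uniform
current. Divide $T$ into $m^2$ cells $B$ of side $b=M/m$. Given numbers $h_B$, let
$G_T$ be the increasing event that there exist a flow $\theta$ on the open bonds
of $T$, with inflow $\mu$, and a vector field $j$ on $T$, such that
\begin{equation}
I(\theta)\le\frac{|T|}\sigma,\qquad
\int\phi\,d\mu=\int_Tj\cdot\nabla\phi\ \ \text{for all Lipschitz }\phi,\qquad
\frac{|\mu|(B)}b+\frac1{b^2}\int_B|j-\xi|\le h_B .
\label{G}
\end{equation}
We claim that for any $\delta>0$, if $m$, $M$ and $n$ are taken successively large
enough, there are nonrandom $h_B$ with
\begin{equation}
m^{-2}\sum_Bh_B^{p'}\le\delta^{p'},\qquad
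\PP(G_T)\ge\exp[-(1+\delta)A\sigma^\gamma|T|].
\label{tile}
\end{equation}

Take $\epsilon<\delta$, $\eta$ as in (\ref{low}), and $\eta'=\epsilon\eta/4$.
Let $\mathcal S$ be the set of functions on $\Lambda$ with $\phi(0)=0$ and with
the mean of $|\nabla\phi|^p$ at most $1$. As $p>2$, it is compact in the uniform
norm. Choose in it a finite $\eta'$-net containing $\xi\cdot x$. By (\ref{cheb}),
the probability that $W(T,\phi_M,\eta'M)>(1+\epsilon)\sigma|T|$ for some $\phi$ in
the net is at most $\exp\{-[(1+\epsilon)^\gamma-o(1)]A\sigma^\gamma|T|\}$. Since
$\gamma>1$, removing this event from the one in (\ref{low}) leaves at least half of
the probability.

On what remains, take the flow which gives equality in (\ref{dual}) for
$W(T,\xi,\eta M)$, normalized by $I(\theta)=|T|/\sigma$. For $\phi$ in the net,
\[
\int\xi\,d\mu-\eta M\|\mu\|_1\ge|T|,\qquad
\int\phi_M\,d\mu-\eta'M\|\mu\|_1\le(1+\epsilon/2)|T| .
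\]
The choice $\phi=\xi\cdot x$ gives $\eta M\|\mu\|_1\le|T|$. It follows that
$\int\phi_M\,d\mu\le(1+\epsilon)|T|$ for every $\phi\in\mathcal S$. As $\mu$ has
zero total mass, the Hahn--Banach theorem supplies a field $j$ satisfying the
identity in (\ref{G}), with
\[
\frac1{|T|}\int_T|j|^{p'}\le(1+\epsilon)^{p'},\qquad
\frac1{|T|}\int_Tj\cdot\xi\ge1 .
\]
In the averaged $L^{p'}$ norm, $j$ and $\xi$ thus have norms at most $1+\epsilon$,
while their midpoint has norm at least $1$. By uniform convexity, the norm of
$j-\xi$ is at most $\delta/3$ if $\epsilon$ is small. Moreover,
\[
m^{-2}\sum_B\big(|\mu|(B)/b\big)^{p'}\le m^{-2}\big(\|\mu\|_1/b\big)^{p'}
\le m^{p'-2}\eta^{-p'},
\]
which is below $(\delta/3)^{p'}$ for large $m$, because $p'<2$. Round the left
sides of the last condition in (\ref{G}) up to multiples of $\delta/3$. The
resulting array $h_B$ obeys the first inequality in (\ref{tile}). The number of
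such arrays does not depend on $M$ or $n$, so the most probable one obeys the
second inequality as well.

The tiles will be arranged along the optimal current of the variational problem
(\ref{defs}). Exhaust $\Omega$ by smooth domains $U$ with $\bar U\subset\Omega$,
and the electrodes by compact subsets. The corresponding capacities $\Cp_U$
increase to $\Cp$, since a local weak limit of their minimizers $u$ is admissible
in (\ref{defs}). By the Euler--Lagrange equation, the field
$|\nabla u|^{p-2}\nabla u/\Cp_U$ has unit integral against the gradient of any
admissible function. The integral of the $p'$-th power of its modulus is
$\Cp_U^{1-p'}$. Extending it by zero and mollifying, we get a continuous field $J$
with compact support in $\Omega$, and compact sets $K_i\subset V_i$, such that
\begin{equation}
\int J\cdot\nabla\phi=1\quad\text{for all Lipschitz }\phi\text{ with }
\phi|_{K_0}=0,\ \phi|_{K_1}=1,
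\label{J}
\end{equation}
and $\mathcal J=\int|J|^{p'}$ exceeds $\Cp^{1-p'}$ by as little as we wish.

Fix $\tau>\mathcal J$ and a small $\delta$. Cover
$k(\mathrm{supp}\,J\cup K_0\cup K_1)$ by tiles of the grid of side $M$. For large
$k$, each tile can be assigned a vector $J_T$, from a finite set depending only on
$J$ and $\delta$, such that $|J(x/k)-J_T|\le\delta$ on $T$. In each tile with
$J_T\ne0$ we require the event $G_T$, with
\[
\xi_T=J_T/|J_T|,\qquad\sigma_T=\tau|J_T|^{2-p'} .
\]
The same $m$ and $M$, independent of $k$ and $n$, serve for all the tiles. For a
cell $B\subset T$ put $g_B=\delta+|J_T|h_B$. For a node $z\in b\mathbb Z^2$ let
$g_z$ be the sum of $g_B$ over the cells within $6b$ of $z$. At each node with
$g_z>0$ we require also the event $\mathcal M_z(g_z^{2-p'})$. By (\ref{tile}),
\begin{equation}
\sum_zb^2g_z^{p'}\le C\delta^{p'}k^2 .
\label{gsum}
\end{equation}
Here and below $C$ is independent of $\delta,m,M,k,n$. The nonzero $g_z$ lie
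between $\delta$ and a bound independent of $k$ and $n$, and we may take $M$ so
large that $b^2\delta^{p'}\ge1$. Thus (\ref{meshp}) applies. All the required
events are increasing, and $(2-p')\gamma=p'$. By FKG they occur together with
probability at least
\begin{equation}
\exp\big\{-k^2\big[(1+\delta)A\tau^\gamma(\mathcal J+C\delta)
+C\delta^{p'}\big]\big\}.
\label{cost}
\end{equation}

Let us show that they imply $\Sigma>1$. Let $v$ be the equilibrium potential in
$k\Omega$, so that its energy is $\Sigma$. For large $k$ all our tiles and annuli
lie in $k\Omega$. Choose the circuits $\Gamma_z$ as in (\ref{mesh}), let $v_z$ be
the value of $v$ at any site of $\Gamma_z$, and let $\bar v$ interpolate the $v_z$
bilinearly in the cells. For large $k$ we have $\bar v=i$ on $kK_i$, as the
circuits concerned lie in $kV_i$. Of two circuits around neighboring nodes, each
has points both inside and outside the other. So they share a site, and
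$|v_z-v_{z'}|\le o_z+o_{z'}$. If $O_B$ is the sum of $o_z$ over the nodes within
$6b$ of $B$, then $|\nabla\bar v|\le CO_B/b$ in $B$.

For any open path from $x\in B$ to $x'\in B'$ in a tile we also have
\begin{equation}
|\bar v(x')-\bar v(x)|\le\sum_{\rm path}|\Delta v|+C(O_B+O_{B'}).
\label{path}
\end{equation}
If $\|x-x'\|\le3b$, this follows from a chain of neighboring nodes. Otherwise the
path meets the circuits around the nodes nearest to $x$ and to $x'$, and we use
its part between these circuits. Decompose the flow in (\ref{G}) into cycles and
paths from sources to sinks. The paths ending or starting at $x$ have total weight
$|\mu(x)|$. Summing (\ref{path}) over the paths gives
\[
\int_Tj\cdot\nabla\bar v=\int\bar v\,d\mu\le
\big[|T|\,\En_T(v)/\sigma_T\big]^{1/2}+C\sum_{B\subset T}|\mu|(B)\,O_B .
\]
Multiply by $|J_T|$ and sum over the tiles. Replacing $|J_T|j$ by $J(x/k)$ costs
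at most $Cb\,g_BO_B$ in each cell. With (\ref{J}) we arrive at
\[
k=\int J(x/k)\cdot\nabla\bar v\le
\Big(\Sigma\sum_T\frac{|J_T|^2|T|}{\sigma_T}\Big)^{1/2}+C\sum_zb\,g_zo_z .
\]
The sum over the tiles is at most $k^2(\mathcal J+C\delta)/\tau$. The annuli have
bounded overlap, so by (\ref{mesh}), the Cauchy--Schwarz inequality and
(\ref{gsum}) the last term is at most $C\delta^{p'/2}k\,\Sigma^{1/2}$. Therefore
\[
\Sigma^{-1/2}\le\big[(\mathcal J+C\delta)/\tau\big]^{1/2}+C\delta^{p'/2}<1
\]
for small $\delta$. Thus (\ref{cost}) is a lower bound for $\PP(\Sigma>1)$ at all
large $k$ and $n$. Let $\delta\to0$, $\tau\to\mathcal J$ and
$\mathcal J\to\Cp^{1-p'}$. Since $(1-p')(\gamma+1)=1-\gamma$, the bracket in
(\ref{cost}) tends to $A\,\Cp^{1-\gamma}$. This completes the proof of
Eq.~(\ref{main}).

To compare with \cite{source}, take $n$ close to $Ly^{-1/a}$ and use (\ref{rv}).
For $L\to\infty$ followed by $y\to\infty$, Eq.~(\ref{main}) becomes
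\begin{equation}
\PP(q_L\Sigma_L>y)=\exp\Big[-(1+o(1))\Big(\frac y{y_2}\Big)^{2/a}\Big],\qquad
y_2=A^{-a/2}\,\Cp^{1-a/2},
\label{tail}
\end{equation}
where either the upper or the lower limit in $L$ may be taken. The variables
$q_L\Sigma_L$ have uniformly bounded exponential moments, by (\ref{sub}) without
tiles. We may therefore integrate (\ref{tail}) by Laplace's method, and obtain for
the moments of high order $r$, in the same sense,
\begin{equation}
\big\langle(q_L\Sigma_L)^r\big\rangle^{1/r}=
(1+o(1))\,y_2\Big(\frac{ar}{2e}\Big)^{a/2}.
\end{equation}

The shape factor is explicit for the usual geometries. For a rectangle of length
$l$ and width $w$, and for a Corbino disc with radii $r_1<r_2$, one has
respectively
\begin{equation}
\Cp^{1-\gamma}=lw\Big(\frac lw\Big)^{\gamma},\qquad
\Cp^{1-\gamma}=(2\pi)^{1-\gamma}
\Big(\frac{r_2^\alpha-r_1^\alpha}\alpha\Big)^{1+\gamma},\quad
\alpha=\frac{2a}{2+a}.
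\end{equation}
The ratio of the logarithms of the tails for two shapes contains no unknown
except $a$. The numerical value of $a$ from \cite{gr99} corresponds to
$\gamma\approx2.04$ and $p\approx3.93$.

It should be noted that we have proved the existence of $A$ but have not
calculated it; its value depends on the normalization of $q_n$. The
pre-exponential factor and the low-conductance tail, for which approximate
expressions are given in \cite{source}, are not treated here. Planarity was used
in joining the tiles by circuits, so the proof does not extend as it stands to
$d=3$.

In conclusion, the rare highly conducting samples of a linear critical network
are described by a nonlinear variational problem, whose exponent is fixed by $a$.
The triangular lattice is needed mainly for the facts i) and ii), and we expect
the same law in other planar percolation models for which they hold.

\begin{thebibliography}{99}
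\bibitem{hma90} A.~B. Harris, Y. Meir and A. Aharony, Phys. Rev. B {\bf 41}, 4610
(1990).
\bibitem{js09} H.-K. Janssen and O. Stenull, Phys. Rev. E {\bf 79}, 011128 (2009).
\bibitem{spj97} A.~N. Samukhin, V.~N. Prigodin and L. Jastrab\'{\i}k, Phys. Rev.
Lett. {\bf 78}, 326 (1997).
\bibitem{ne26} Z. Neroli, {\em Iterated Graph Systems (III): Alexander--Orbach
conjecture on hierarchical lattices}, arXiv:2610.16875.
\bibitem{source} A.~N. Samukhin, V.~N. Prigodin and L. Jastrab\'{\i}k,
{\em Conductivity fluctuations in polymer's networks}, arXiv:cond-mat/9707215.
\bibitem{gr99} P. Grassberger, Physica A {\bf 262}, 251 (1999).
\bibitem{my25} J. Miller and Y. Yuan, {\em Existence and uniqueness of the
canonical Brownian motion in non-simple conformal loop ensemble gaskets},
arXiv:2512.04807.
\bibitem{dmmy26} I. \DJ ankovi\'c, M. Markering, J. Miller and Y. Yuan, {\em The
scaling limit of random walk and the intrinsic metric on planar critical
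percolation}, arXiv:2604.14122.
\bibitem{dm86} G. Dal Maso and L. Modica, J. Reine Angew. Math. {\bf 368}, 28
(1986).
\bibitem{dz98} A. Dembo and O. Zeitouni, {\em Large Deviations Techniques and
Applications}, 2nd ed. (Springer, New York, 1998).
\bibitem{bgs21} R. Basu, S. Ganguly and A. Sly, Comm. Pure Appl. Math. {\bf 74},
1577 (2021).
\bibitem{cn23} C. Cosco and S. Nakajima, Ann. Appl. Probab. {\bf 33}, 2103 (2023).
\bibitem{lp16} R. Lyons and Y. Peres, {\em Probability on Trees and Networks}
(Cambridge University Press, 2016).
\bibitem{sm01} S. Smirnov, C. R. Acad. Sci. Paris, S\'er. I {\bf 333}, 239 (2001).
\bibitem{cn06} F. Camia and C.~M. Newman, Commun. Math. Phys. {\bf 268}, 1 (2006).
\bibitem{br06} B. Bollob\'as and O. Riordan, {\em Percolation} (Cambridge
University Press, 2006).
\bibitem{ki12} J. Kigami, Mem. Amer. Math. Soc. {\bf 216}, No.~1015 (2012).
\end{thebibliography}
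\end{document}
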